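\documentclass{amsart}

\usepackage{latexsym,amssymb}
\def\proof{\medskip\noindent{\sc Proof. }}
\def\EOP{\hfill$\Box$}
\def\sgn{\mathrm{sgn}}
\def\id{\mathrm{id}}
\def\Stab{\mathrm{Stab}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]

\begin{document}
\title[Invariant cycles in rank-selected homology]{Invariant cycles in
rank-selected homology of the partition lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $b_S(n)$ be the multiplicity of the trivial representation of $S_n$ in
the top homology of the rank-selected partition lattice $\Pi_n^S$.  Sundaram
conjectured that $b_S(n)>0$ whenever $1\notin S$, and Hanlon and Hersh proved
this by means of a partitioning of the quotient complex $\Delta(\Pi_n)/S_n$.
We give a short proof from the definition of homology: in one explicit cycle,
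exactly one term has a single nontrivial block at every rank, so the cycle
survives averaging over $S_n$.  The same method proves their extension to
$S=\{1,\dots,i,j_1,\dots,j_l\}$ with $j_1>i+1$ and $i\le l$, as well as
Sundaram's conjecture on $S_{n-1}\times S_1$.  We also prove a corrected form
of their vanishing theorem, without spectral sequences.
\end{abstract}

\section{Introduction}

The symmetric group $S_n$ acts on the lattice $\Pi_n$ of partitions of
$[n]=\{1,\dots,n\}$, preserving both refinement and rank.  For each
$S\subseteq[n-2]$ it therefore acts on the top homology $\beta_S$ of the
subposet $\Pi_n^S$ of partitions whose ranks lie in $S$.  Stanley [St] asked
for the multiplicity $b_S(n)$ of the trivial representation in $\beta_S$.
Hanlon [Ha] showed that it is zero for $S=\{1,\dots,i\}$ with $i\ge1$, and
Sundaram [Su1] conjectured that it is positive whenever $1\notin S$.

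Hanlon and Hersh [HH] proved this conjecture.  They read $b_S(n)$ off from
Hersh's partitioning [He] of the quotient complex $\Delta(\Pi_n)/S_n$, and
they construct a facet with each required set of topological descents.  Theirs
is the only earlier proof we know of; see [Su2] for a survey.  Our purpose is
to prove the theorem directly, by writing down an invariant cycle.  The proof
consists of Lemma~\ref{cycle} and the few lines following
Theorem~\ref{main}.  It needs only the definitions below.

Throughout, $n\ge3$.  The rank of a partition is $n$ minus its number of
blocks.  A block is {\bf nontrivial} if it has more than one element, and it
is a {\bf pair} if it has exactly two.

\begin{defn}
An {\bf $S$-chain} is a chain in $\Pi_n$ consisting of one element of each
rank in $S$.  Let $C_S$ be the complex vector space with the $S$-chains as a
basis.  For $j\in S$, let $d_j:C_S\to C_{S\setminus\{j\}}$ be the linear map
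which deletes the element of rank $j$.  A {\bf cycle} is a vector $z\in C_S$
with $d_jz=0$ for all $j\in S$.
\end{defn}

The $S$-chains are the top-dimensional faces of the order complex of
$\Pi_n^S$.  Its boundary map is an alternating sum of the maps $d_j$, whose
targets are linearly independent.  Hence the top reduced homology $\beta_S$ is
the space of cycles, and $b_S(n)$ is the dimension of the space of
$S_n$-invariant cycles.  We write $b'_S(n)$ for the dimension of the space of
cycles invariant under $S_{n-1}\times S_1$.

The cycles we use are not new.  In a Boolean lattice they are the polytabloids
of ribbon shape, which go back to the representations of Solomon [So].
Bj\"orner [Bj] built cycles in geometric lattices from Boolean sublattices,
and Wachs [Wa] used the sublattices of $\Pi_n$ obtained by splitting a word
into intervals.  For arbitrary $S$, cycles of this kind make up the ribbon
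bases of Hersh and Sundaram [HS], who use them to prove representation
stability.  What we add is a choice of cycle for which one can see at once that
the average over the group is nonzero.

Section 2 proves the main theorem and its extension, which are Theorems 2.1 and
2.2 of [HH].  (Theorem numbers refer to the arXiv version.)  Section 3 treats
vanishing, and Section 4 proves a second conjecture of Sundaram.  These last
two sections are not needed for the main theorem.  We do not reprove the
partitioning of $\Delta(\Pi_n)/S_\lambda$ given in [HH], nor the further
sufficient condition [HH, Theorem 3.1], whose hypothesis is phrased in terms
of the labeling in [He].

\section{Positivity results}

As in [HH], picture $1,\dots,n$ as a row of balls.  Call the space between
$k$ and $k+1$ {\bf gap} $k$.  For $I\subseteq[n-1]$, let $\pi(I)$ be the
partition of $[n]$ into intervals obtained by closing the gaps in $I$; it has
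rank $|I|$.  A permutation $u$ of $[n-1]$ gives an order in which to close the
gaps, with gap $u(j)$ closed at step $j$.  Writing
$u[j]=\{u(1),\dots,u(j)\}$, we obtain the $S$-chain
$$c(u)=\big(\pi(u[j])\big)_{j\in S}.$$
Let $W$ be the group of permutations $w$ of $[n-1]$ such that $w[j]=[j]$ for
every $j\in[n-1]\setminus S$, and put
$$z(u)=\sum_{w\in W}\sgn(w)\,c(uw).$$
For a set $X$ of $S$-chains and $z\in C_S$, let $\langle X,z\rangle$ be the sum
of the coefficients in $z$ of the members of $X$.

\begin{lem}\label{cycle}
Let $G$ be a subgroup of $S_n$.  Then
$\bar z(u)=|G|^{-1}\sum_{g\in G}g\,z(u)$ is a $G$-invariant cycle, and for
every $G$-stable set $X$ of $S$-chains,
$$\langle X,\bar z(u)\rangle=\sum_{w\in W,\ c(uw)\in X}\sgn(w).$$
\end{lem}

\proof
For $j\in S$, the transposition $s=(j\ \ j+1)$ lies in $W$.  The chains $c(uw)$
and $c(uws)$ agree away from rank $j$ and have opposite signs in $z(u)$, so
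$d_jz(u)=0$.  Since $G$ commutes with $d_j$, the average is also a cycle.
Finally, $\langle X,gz\rangle=\langle X,z\rangle$ because $X$ is $G$-stable.
\EOP

\medskip
Here is the main theorem.

\begin{thm}[Hanlon and Hersh]\label{main}
If $1\notin S$, then $b_S(n)>0$.
\end{thm}

\proof
Let $X$ be the set of $S$-chains in which every partition has exactly one
nontrivial block.  This set is $S_n$-stable and contains $c(\id)$.

Suppose that $w\in W$ and $c(w)\in X$.  For $j\in S$, the partition
$\pi(w[j])$ has just one nontrivial block, so $w[j]$ consists of $j$
consecutive integers.  Since $1\notin S$ we have $w(1)=1$, and therefore
$w[j]=[j]$.  For $j\notin S$ the same equality holds by the definition of $W$.
Hence $w=\id$.

By Lemma~\ref{cycle} with $G=S_n$, the invariant cycle $\bar z(\id)$ satisfies
$\langle X,\bar z(\id)\rangle=1$, so it is nonzero.
\EOP

\medskip
For example, when $n=5$ and $S=\{2,3\}$, the cycle $z(\id)$ is the hexagon
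\begin{align*}
&(123|4|5<1234|5)-(123|4|5<123|45)+(12|3|45<123|45)\\
&\quad-(12|3|45<12|345)+(12|34|5<12|345)-(12|34|5<1234|5),
\end{align*}
and only its first term lies in $X$.

Closing the gaps in another order gives the extension to rank sets containing
$1$.

\begin{thm}[Hanlon and Hersh]\label{ext}
Let $S=[i]\cup\{j_1<\dots<j_l\}$ with $j_1>i+1$.  If $i\le l$, then
$b_S(n)>0$.
\end{thm}

\proof
By Theorem~\ref{main} we may assume $i\ge1$.  Put $j_{l+1}=n-1$.  Since
$i+2\le j_1<\dots<j_{i+1}\le n-1$, we have $n\ge2i+3$.  Group the first $2i+2$
balls into adjacent pairs, named $P_{i+1},\dots,P_2,P_1$ from left to right.
Define $u$ as follows:
\begin{enumerate}
\item for $1\le k\le i+1$, step $k$ closes the gap inside $P_k$;
\item for $2\le k\le i+1$, step $j_k$ closes the gap between $P_k$ and
$P_{k-1}$;
\item the other steps close the gaps to the right of $P_1$, from left to right.
\end{enumerate}
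Write $x_j=\pi(u[j])$.  Step $i+2$ joins $P_1$ to a singleton.  From then on
$x_j$ has exactly one block of size at least $3$, which we call large, and each
step enlarges this block.  Suppose that $c(uw)=g\,c(u)$ with $w\in W$ and
$g\in S_n$.  By Lemma~\ref{cycle}, applied to the orbit of $c(u)$, it suffices
to show that $w=\id$.

We first prove by induction that $w[j]=[j]$ for $j\ge i+1$.  This is automatic
for $j\notin S$, and in particular for $j=i+1$.  For $j\in S$, the inductive
hypothesis says that $\pi(uw[j])$ arises from $x_{j-1}$ by closing one gap, and
we know that it has the same block sizes as $x_j$.  If $j=i+2$, then only one
gap creates a block of size $3$.  If $j>i+2$, then the gap must border the
large block.  Closing the gap on its left adds two balls, while closing the gap
on its right adds one, so the sizes again determine the gap.  Thus $w(j)=j$,
which completes the induction.

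It follows that $g$ fixes $x_{j_1},\dots,x_{j_l}$, and it also fixes
$x_{j_{l+1}}=\hat1$.  For $2\le k\le i+1$, the only pair which is a block of
$x_{j_{k-1}}$ but not of $x_{j_k}$ is $P_k$.  So $g$ fixes each of these pairs,
as well as the large block of $x_{j_1}$.  Hence $g$ fixes every nontrivial
block of $x_{j_1}$, and these blocks contain $P_1,\dots,P_{i+1}$, one apiece.
For $j\le i$, the permutation $g$ carries $\{P_1,\dots,P_j\}$ to
$\{P_{w(1)},\dots,P_{w(j)}\}$, so $w[j]=[j]$ here too.
\EOP

\section{Rank sets with $b_S(n)=0$}

Write $S=[i]\cup T$ with $T\subseteq[i+2,n-2]$, and assume $i\ge1$.  For a
$T$-chain $\gamma$, let $y$ be its least element, with $y=\hat1$ if $T$ is
empty.  Theorem 3.3 of [HH] asserts that if $b_S(n)>0$, then for some $\gamma$
the partition $y$ has $i+1$ nontrivial blocks in distinct
$\Stab(\gamma)$-orbits.  The example at the end of this section shows that this
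needs to be weakened.  The following version holds.  Its proof reduces to pairs
in distinct blocks, as does the spectral sequence argument in [HH], but it
works directly with the coefficients of a cycle.

\begin{thm}\label{vanish}
If $b_S(n)>0$, then there are a $T$-chain $\gamma$ and a set $\mathcal B$ of
$i+1$ nontrivial blocks of $y$ such that no element of $\Stab(\gamma)$ maps
$\mathcal B$ to itself by an odd permutation.
\end{thm}

\proof
Take a nonzero invariant cycle, and let $\gamma$ be the upper part of some
chain occurring in it.  Let $f(x_1,\dots,x_i)$ be the coefficient of
$x_1<\dots<x_i<\gamma$, and put $x_0=\hat0$.  Then $f$ is
$\Stab(\gamma)$-invariant, and its sum over any one $x_r$, with the others
fixed, is zero.

Suppose that $x_1,\dots,x_s$ are formed by successively creating disjoint pairs
$p_1,\dots,p_s$.  For $k<s$ there are exactly two elements strictly between
$x_{k-1}$ and $x_{k+1}$, so $f$ is alternating in $p_1,\dots,p_s$.  We claim
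that $f=0$ if $s<i$ and $x_{s+1}$ has a block of size at least $3$.  If
$x_{s+1}$ merges two pairs, then the permutation exchanging them fixes
$x_s,\dots,x_i$ and $\gamma$, so $f=-f$.  Otherwise $x_{s+1}$ merges a singleton
with a pair, which we may take to be $p_s$.  The permutations of the resulting
block act transitively on the three elements strictly between $x_{s-1}$ and
$x_{s+1}$, and they fix the rest of the chain.  So $3f=0$, proving the claim.

We may therefore regard $f$ as an alternating function of $i$ pairs, each
contained in a block of $y$, setting it to zero when the pairs are not
disjoint.  It also vanishes when two disjoint pairs lie in the same block,
since they can be exchanged.  For nontrivial blocks $B_1,\dots,B_i$ of $y$, put
$$\omega(B_1,\dots,B_i)=\sum_{p_1\subseteq B_1,\dots,p_i\subseteq B_i}
f(p_1,\dots,p_i).$$
When the blocks are distinct, all terms of this sum are equal, so
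$\omega\ne0$.  The function $\omega$ is alternating and
$\Stab(\gamma)$-invariant.  By the cycle condition at rank $i$, its sum over
the last argument is zero, and hence so is its sum over any one argument.
Now
$$\eta(B_0,\dots,B_i)=\sum_{k=0}^i(-1)^k\,
\omega(B_0,\dots,\widehat{B_k},\dots,B_i)$$
is also alternating and invariant.  If $y$ has $m$ nontrivial blocks, then
summing $\eta$ over $B_0$ gives $m\,\omega(B_1,\dots,B_i)$, so $\eta\ne0$.  Any
blocks on which $\eta$ is nonzero form a set $\mathcal B$ as required.
\EOP

\medskip
This recovers the vanishing results of [Ha], [Su1] and [HH] for explicit
families of rank sets.

\begin{cor}\label{zero}
Let $S=[i]\cup T$ be as above.  Then $b_S(n)=0$ in each of these cases:
\begin{enumerate}
\item $T$ is empty;
\item $2i+2>n$;
\item $T=\{a\}$ with $a\notin[\binom{i+2}{2},\,n-i-1]$;
\item $T=[i+2,i+l+1]$ with $1\le l<i$.
\end{enumerate}
\end{cor}

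\proof
Suppose $\gamma$ and $\mathcal B$ are as in Theorem~\ref{vanish}.  In cases (1)
and (2), $y$ cannot have $i+1$ nontrivial blocks.  In case (3), blocks of equal
size can be exchanged, so the members of $\mathcal B$ have distinct sizes.
This forces $a\ge1+2+\dots+(i+1)$ and $n-a\ge i+1$.

In case (4), $y$ has rank $i+2$, so at least $i$ members of $\mathcal B$ are
pairs.  Two of these pairs can be exchanged if some step of $\gamma$ merges
them with each other, or if both are still blocks at the top of $\gamma$.  So
each of the $l-1$ steps of $\gamma$ uses up at most one of them, and at most
one remains.  This gives $i\le l$, a contradiction.
\EOP

\medskip
By case (4), the bound $i\le l$ in Theorem~\ref{ext} is sharp.  In particular,
for $2\le k\le r\le n-2$ and $S=[r]\setminus\{k\}$, we have $b_S(n)=0$ exactly
when $r<2k-1$.  The value $r=2k-1$ should thus be excluded from
[HH, Theorem 2.4].

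Finally, we show that ``distinct orbits'' cannot be required in
Theorem~\ref{vanish}.  Let $n=10$ and $S=\{1,2,3,6,8\}$.  A $T$-chain $y<y'$
has four blocks in $y$ and two in $y'$.  If the blocks of $y$ are all
nontrivial, their sizes are $4,2,2,2$ or $3,3,2,2$.  Either two blocks of equal
size lie in one block of $y'$, or both blocks of $y'$ split as $2+3$.  In
neither case are there four orbits.

Nevertheless $b_S(10)>0$.  Name the balls $0,\dots,9$, and take
$$y=01|234|56|789,\qquad y'=01234|56789,\qquad
(p_1,p_2,p_3,p_4)=(01,23,56,78).$$
Let $x_k(w)$ have nontrivial blocks $p_{w(1)},\dots,p_{w(k)}$, and put
$$z=\sum_{w\in S_4}\sgn(w)\,\big(x_1(w)<x_2(w)<x_3(w)<y<y'\big).$$
As in Lemma~\ref{cycle}, $d_1z=d_2z=d_3z=0$.  Exchanging $p_1$ with $p_2$ fixes
$y'$ and negates $d_6z$.  Exchanging $p_1$ with $p_3$ fixes $y$ and negates
$d_8z$.  So the average of $z$ over $S_{10}$ is a cycle.  The stabilizer of
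$y<y'$ permutes the blocks of $y$ either trivially or by a product of two
transpositions.  Hence terms of $z$ in the same orbit have the same sign, and
the average is nonzero.

\section{Invariants of $S_{n-1}\times S_1$ and Sundaram's second conjecture}

Sundaram proved that $b'_S(n)=1$ for $S=\{1,\dots,i\}$
[Su1, Proposition 4.10(2)], and she conjectured that $b'_S(n)>1$ for every
other nonempty $S$.  The proof of the conjecture in [HH, Theorem 4.2] requires
a second partitioning.  Here we need only a second order of the gaps.

\begin{thm}[Hanlon and Hersh]
If $S$ is not of the form $[i]$ with $i\ge0$, then $b'_S(n)>1$.
\end{thm}

\proof
Write $S=[i]\cup T$ with $i\ge0$ and $\emptyset\ne T\subseteq[i+2,n-2]$.  Let
$G\cong S_{n-1}\times S_1$ be the stabilizer of ball $1$, and call the block
containing this ball {\bf marked}.  Let $u$ close the gaps in the order
$$1,\dots,i,\ \ i+2,\dots,n-1,\ \ i+1.$$
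At each rank $j\in T$, the partition in $c(u)$ has a marked block of size $i+1$
and exactly one unmarked nontrivial block.  Let $X$ and $Y$ be the $G$-orbits
of $c(\id)$ and $c(u)$, and let $w\in W$.  Note that $w[i+1]=[i+1]$.

If $c(w)\in X$, then at each rank $j\in S$ its marked block has size $j+1$.
This forces $w[j]=[j]$, so $w=\id$.  Also, $c(w)$ never lies in $Y$, because at
ranks in $T$ its marked block contains $[i+2]$.

Now suppose $c(uw)\in Y$.  For $j\le i$ the marked block has size $j+1$, so
$uw[j]=[j]=u[j]$.  For $j\in T$, the set $uw[j]$ contains
$u[i+1]=[i]\cup\{i+2\}$, and it omits $i+1$ because the marked block has size
$i+1$.  Its elements greater than $i+1$ are consecutive, since there is only
one unmarked nontrivial block.  So again $uw[j]=u[j]$, and hence $w=\id$.

Lemma~\ref{cycle} now gives
$$\langle X,\bar z(\id)\rangle=1,\qquad\langle Y,\bar z(\id)\rangle=0,\qquad
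\langle Y,\bar z(u)\rangle=1.$$
Thus $\bar z(\id)$ and $\bar z(u)$ are linearly independent $G$-invariant
cycles.
\EOP

\end{document}
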